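# STABILIZED WITT GROUPS WITHOUT INVERTING 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karoubi's stabilized Witt groups are defined when 2 is invertible. We extend them to all rings with antiinvolution, keeping homotopy invariance, excision, periodicity and invariance under nilpotent extensions. The extension does not depend on the kind of form used. For a noetherian ring of finite global dimension, commutative or not, it is Ranicki's symmetric L-theory. For every commutative regular ring with trivial involution, its group of degree 0 is the classical Witt group. The main step is a dévissage theorem for dualities which do not preserve the t-structure.

**1.** Throughout, $A$ is a ring with an antiinvolution and $\varepsilon$ is a central element with $\varepsilon\bar\varepsilon=1$. *Regular* means noetherian, with all finitely generated modules of finite projective dimension. For $1/2\in A$, Karoubi [9] inverted a Bott element in the higher Witt groups. The resulting theory is homotopy invariant, excisive, periodic and nil-invariant, and it gives Balmer's groups on regular rings.

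Without $1/2$, the closest results concern commutative rings and schemes with trivial involution.

- Symmetric L-theory satisfies dévissage for Dedekind rings [III]. Calmès, Harpaz and Nardin proved dévissage and homotopy invariance for regular schemes of finite dimension [4].
- Schlichting [15] identified its group of degree 0 with the classical Witt group for finite dimensional regular domains whose local rings of mixed characteristic $(0,2)$ are weakly regular over a discrete valuation ring.
- Hoyois and Land [7] showed that the classical and symmetric theories agree once made homotopy invariant.

Our main contribution is the normalization in theorem 3 d). It allows noncommutative rings and nontrivial involutions, and it removes Schlichting's restrictions.

We use the Poincaré ∞-categories of [I]–[IV] and their notation, so Karoubi's groups $L_n$ are written $GW_n$. Mapping spectra are denoted by $\hom$, and degrees are homological. For a spectrum, $X\le k$ means $\pi_iX=0$ for $i>k$.

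A stable ∞-category with duality $D$ has two Poincaré structures
$$Q^q(x)=\hom(x,Dx)_{hC_2},\qquad Q^s(x)=\hom(x,Dx)^{hC_2}.$$
On $\mathrm{Perf}(A)$, the cofibre of $Q^q\to Q^s$ is $\hom(-,A^{tC_2})$, where $C_2$ acts by $a\mapsto\varepsilon\bar a$. Replacing $A^{tC_2}$ by $\tau_{\ge m}A^{tC_2}$ defines $Q^{\ge m}$. We put $Q^{gs}=Q^{\ge0}$; then $L_0^{gs}(A)$ is the classical Witt group $W(A)$ of $\varepsilon$-hermitian forms. A form parameter $\Lambda$ in the sense of Bak gives a structure $Q^\Lambda$ with $Q^\Lambda(A)=A/\Lambda$. The largest $\Lambda$ gives $Q^{\ge1}$.

We quote the following facts.

**(F1)** [I, II] The group $L_n(\mathcal C,Q)$ is the cobordism group of Poincaré objects for $\Sigma^{-n}Q$. The functor $L$ preserves filtered colimits, takes Poincaré–Verdier sequences to fibre sequences, and vanishes if $\mathcal C$ has a Lagrangian subcategory. There is a fibre sequence $K_{hC_2}\to GW\to L$.

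**(F2)** [IV] The theory $\mathbb L=L^{\langle-\infty\rangle}$ is bordism invariant, takes Poincaré–Verdier sequences to fibre sequences, and is invariant under idempotent completion. For $\mathcal C$ idempotent complete, the cofibre of $L\to\mathbb L$ is $(\tau_{<0}\mathbb K)^{tC_2}$. In particular $L=\mathbb L$ for regular rings.

**(F3)** [I, §3.5; III, §1.2] Suspension identifies $\Sigma^2Q^{\ge m}_\varepsilon$ with $Q^{\ge m+1}_{-\varepsilon}$, compatibly with the analogous identification for $Q^q$. The map $L_n^q(A)\to L_n^\Lambda(A)$ is bijective for $n<0$.

**(F4)** [6] For $Q=Q^q$ or $Q^\Lambda$, the connective cover of $GW(A,Q)$ is the group completion of the space of Poincaré objects whose underlying complex is a projective module.

**(F5)** [III, §§1.2, 2.1; 16] The theory $L^q$ is unchanged by a nilpotent extension. It is also unchanged by passing from a connective ring spectrum $S$, with a duality preserving projective modules, to $\pi_0S$. Negative K-groups have these two properties [2], hence so does $\mathbb L^q$.

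We shall often use an elementary fact.

**(B)** Homotopy fixed points commute with filtered colimits of spectra which are uniformly bounded above.

It implies that $L^s$ and $\mathbb L^s$ preserve filtered colimits of rings. It also implies that inverting central elements fixed by the involution gives, up to retracts, a Poincaré–Verdier projection for $Q^s$ and $Q^{gs}$. Indeed, the Kan extension of $Q$ is computed along the multiplications by these elements (cf. [II, §1.4]).

**2.** When 2 is not invertible, neither periodic theory has all of Karoubi's properties. The theory $\mathbb L^q$ is not homotopy invariant, and $\mathbb L^s$ is not even nil-invariant (remark 12). We therefore stabilize once more, as Weibel did in K-theory [17]. Put $A[\Delta^n]=A[t_0,\dots,t_n]/(\sum t_i-1)$ with $\bar t_i=t_i$, and define
$${}_\varepsilon\mathcal W(A)=\big|\,\mathbb L^q(A[\Delta^\bullet])\,\big|,\qquad {}_\varepsilon\mathcal W_n(A)=\pi_n\,{}_\varepsilon\mathcal W(A).$$

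For the normalization we need one condition on a regular ring.

**(H)** There is a central subring $R$, fixed pointwise by the involution, such that $A_{\mathfrak m}$ has finite global dimension for every maximal ideal $\mathfrak m$ of $R$ containing 2.

It holds if $A$ has finite global dimension, or if $1/2\in A$. It also holds if $A$ is a finite module over a noetherian centre, in particular if $A$ is commutative. In that case take for $R$ the fixed part of the centre. Then $A_{\mathfrak m}$ is finite over a semilocal centre, and its global dimension is the largest projective dimension of its finitely many simple modules.

**3. THEOREM.** *For all rings with antiinvolution, the theory ${}_\varepsilon\mathcal W$ has the following properties.*

**a) Homotopy invariance.** *We have ${}_\varepsilon\mathcal W_n(A)\cong{}_\varepsilon\mathcal W_n(A[t])$, where $\bar t=t$.*

**b) Exactness and excision.** *If $A=A_1\times_{A'}A_2$ with $A_1\to A'$ surjective, then ${}_\varepsilon\mathcal W$ takes this square to a cartesian square. Hence there is an exact sequence*
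$$\to{}_\varepsilon\mathcal W_{n+1}(A')\to{}_\varepsilon\mathcal W_n(A)\to{}_\varepsilon\mathcal W_n(A_1)\oplus{}_\varepsilon\mathcal W_n(A_2)\to{}_\varepsilon\mathcal W_n(A')\to$$

**c) Periodicity.** *We have ${}_\varepsilon\mathcal W_n(A)\cong{}_{-\varepsilon}\mathcal W_{n-2}(A)\cong{}_\varepsilon\mathcal W_{n-4}(A)$.*

**d) Normalization.** *If $A$ is regular and satisfies* (H), *then $L^s_n(A)\cong{}_\varepsilon\mathcal W_n(A)$ for all $n$. If $A$ is any commutative regular ring with trivial involution, then $W(A)\cong{}_1\mathcal W_0(A)$.*

**e) Nilpotent extensions.** *If $I$ is a nilpotent ideal stable under the involution, then ${}_\varepsilon\mathcal W_n(A)\cong{}_\varepsilon\mathcal W_n(A/I)$.*

**f) Independence of the forms.** *Replacing $Q^q$ by $Q^s$, $Q^{\ge m}$ or $Q^\Lambda$ in the definition gives the same theory.*

**g) Comparison.** *If $1/2\in A$, the groups ${}_\varepsilon\mathcal W_n(A)$ are Karoubi's.*

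*Proof.* Property a) holds for the realization of any functor on $A[\Delta^\bullet]$, by the usual simplicial homotopy [17]. Properties b), c) and e) hold for $\mathbb L^q$, by theorem 4, (F3) and (F5). Their hypotheses pass to $A[\Delta^n]$, and realization preserves cartesian squares of spectra. Property f) is theorem 5.

If $1/2\in A$, all the Poincaré structures agree, and $\mathbb L$ is Hornbostel's theory $KT$, also called stabilized L-theory ([14, §8], [IV]). By theorems 4 and 3 of [9], it is Karoubi's theory and is homotopy invariant. This gives g).

Finally, regularity and (H) pass from $A$ to $A[t]$, with the same $R$. By theorem 10, the simplicial spectrum $\mathbb L^s(A[\Delta^\bullet])$ is then constant with value $L^s(A)$. So d) follows from f) and theorem 11. ∎

**4. THEOREM.** *The functor $\mathbb L^q$ takes the square of* 3 b) *to a cartesian square.*

With decorations, this is due to Ranicki [13, §6.3]. We give a proof for spectra, adapting the method of Land and Tamme [10].

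*Proof.* Let $\mathcal P$ be the category of triples $(a_1,w,a_2)$, with $a_i\in\mathrm{Perf}(A_i)$ and a span $A'\otimes a_1\leftarrow w\to A'\otimes a_2$ in $\mathrm{Perf}(A')$. Give it the duality of cobordisms and the quadratic structure.

The functor sending a span to its two ends is a split Poincaré–Verdier projection, and the inclusion of constant spans is an equivalence on $\mathbb L$ [II]. Hence
$$\mathbb L^q(\mathcal P)=\mathbb L^q(A_1)\times_{\mathbb L^q(A')}\mathbb L^q(A_2).$$
The object $e=(A_1,A',A_2)$ has endomorphism ring $A$, so $\mathrm{Perf}(A)$ embeds in $\mathcal P$. The quotient $\bar{\mathcal P}$ again carries its quadratic structure. We must show that $\mathbb L^q(\bar{\mathcal P})=0$.

Put $u_1=(A_1,0,0)$ and $u_2=(0,0,A_2)$. Then $Du_1=(A_1,A',0)$, and there is a fibre sequence $u_2\to e\to Du_1$. So in $\bar{\mathcal P}$ the duality $D'=\Sigma^{-1}D$ exchanges $u_1$ and $u_2$, and these objects generate $\bar{\mathcal P}$ up to retracts.

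In $\mathcal P$ we have $\hom(u_i,e)=A_i$ and $\hom(e,u_j)=I_j:=\mathrm{fib}(A_j\to A')$. Moreover $\hom(u_i,u_j)$ is $A_i$ for $i=j$, and $0$ otherwise. Thus $\hom_{\bar{\mathcal P}}(u_i,u_j)$ is the cofibre of a map from the derived tensor product over $A$ of $A_i$ and $I_j$ to $\hom_{\mathcal P}(u_i,u_j)$.

Now $I_1$ is connective and $I_2$ is $(-1)$-connective. Therefore $S=\mathrm{End}_{\bar{\mathcal P}}(u_1\oplus u_2)$ is connective, and $\pi_0\hom_{\bar{\mathcal P}}(u_2,u_1)=0$. By (F5) we may replace $S$ by the triangular ring $\pi_0S$. There $u_2$ generates a Lagrangian subcategory for $D'$, so $\mathbb L^q$ vanishes. ∎

**5. THEOREM.** *For $Q=Q^\Lambda$, $Q^{\ge m}$ or $Q^s$, the map $|\mathbb L^q(A[\Delta^\bullet])|\to|\mathbb L(A[\Delta^\bullet],Q)|$ is an equivalence.*

Here $A\otimes B$ carries the form parameter $\Lambda\otimes B$, for $B$ a polynomial ring over $\mathbf Z$. For commutative rings with trivial involution, compare [7].

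*Proof.* By (F2), we must show that the cofibre of $L^q\to L(-,Q)$ has trivial realization. By (F3), the case of $Q^{\ge m}$ reduces to that of $Q^{\ge1}$, and $Q^s$ is the colimit of the $Q^{\ge m}$ as $m\to-\infty$. So we may take $Q=Q^\Lambda$.

By (F1) and (F3), the cofibre is then that of $\tau_{\ge0}GW^q\to\tau_{\ge0}GW^\Lambda$. Let $X(B)\to Y(B)$ be the corresponding map of spaces of Poincaré objects on projective $A\otimes B$-modules. Group completion commutes with realization. By (F4), it therefore suffices to show that $X\to Y$ is inverted by the functor $Z\mapsto|Z(\mathbf Z[\Delta^\bullet])|$.

This functor preserves colimits and finite products, and $Y$ is a colimit of functors $h_B=\mathrm{Hom}(B,-)$. So it suffices to treat the base change $X\times_Yh_B\to h_B$ along a point $(P,q)\in Y(B)$.

The cofibre of $Q^q\to Q^\Lambda$ over $A\otimes B$ is $\hom(-,T_B)$, where $T_B$ is the cofibre of $(A\otimes B)_{hC_2}\to(A/\Lambda)\otimes B$. It is 1-connective, and $\pi_iT_B=\pi_iT_{\mathbf Z}\otimes B$. Hence $q$ lifts to $Q^q(P)$. A choice of lift identifies the fibre of our map over $B\to B'$ with $\Omega^{\infty+1}\hom(P,T_{B'})$, naturally in $B'$. Since $P$ is projective, the map is a retract of a projection
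$$h_B\times(\Omega^{\infty+1}T)^k\to h_B .$$

The simplicial ring $\mathbf Z[\Delta^\bullet]$ has $\pi_0=0$ and is degreewise free, so the simplicial groups $\pi_iT_{\mathbf Z}\otimes\mathbf Z[\Delta^\bullet]$ are contractible. As $\Omega T$ is connective, $\Omega^{\infty+1}T$ has contractible realization. ∎

We turn to the normalization. A *regular category* is a small stable ∞-category with a duality $D$ and a bounded t-structure, such that $D(\mathcal C^\heartsuit)\subset\mathcal C_{[c-d,c]}$ for some integers $c,d$. We then say that $\mathcal C$ has *width* at most $d$. An example is $\mathrm{Perf}(A)$ for $A$ noetherian of global dimension $d$.

**6. THEOREM (dévissage).** *Let $\mathcal C$ be a regular category, and let $f:\mathcal C\to\mathcal E$ be an exact duality preserving functor to a stable ∞-category with duality. Suppose that $f$ is fully faithful on $\mathcal C^\heartsuit$, that is, on its mapping spaces. Suppose also that its image generates $\mathcal E$ under shifts and extensions. Then $L^s(\mathcal C)\to L^s(\mathcal E)$ is an equivalence.*

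If $D$ is t-exact up to a shift, one can argue by isotropic reduction in the heart. In general there is no self-dual heart. Instead, we use surgery when $f$ preserves many Ext groups, and then descend on their number. Two lemmas are needed; the first follows [III, §1.3].

**7. LEMMA.** *Let $(\mathcal C,Q)$ be a Poincaré category with a bounded t-structure. Suppose that $D(\mathcal C^\heartsuit)\subset\mathcal C_{[-d,0]}$, and that $Q(y)\le-1$ for $y\in\mathcal C_{\ge1}$. Then every Poincaré object is cobordant to one in $\mathcal C_{[-d,0]}$. If such an object is null-cobordant, it has a Lagrangian in $\mathcal C_{[-d-1,0]}$.*

*Proof.* Let $x$ be Poincaré. Its form vanishes on $y=\tau_{\ge1}x$. Surgery on $y$ gives $x'=\mathrm{fib}(x/y\to Dy)$, which lies in $\mathcal C_{\le0}$. Then $x'\simeq Dx'$ lies in $\mathcal C_{\ge-d}$.

Now let $w\to x$ be a Lagrangian, with $x\in\mathcal C_{[-d,0]}$. View it as a Poincaré object of the category $\mathrm{Met}(\mathcal C,Q)$, and put $y=\tau_{\ge1}w$. The map $y\to x$ is null, so we get a map $(y\to0)\to(w\to x)$. Forms on $(y\to0)$ are given by $\Omega Q(y)\le-2$, so we may do surgery on it.

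The result is a Lagrangian $w'\to x$ with $w'=\mathrm{fib}(w/y\to\Omega Dy)\in\mathcal C_{\le0}$. Since $Dw'\simeq x/w'$ lies in $\mathcal C_{\le1}$, we have $w'\in\mathcal C_{\ge-d-1}$. ∎

**8. LEMMA.** *Let $\mathcal G$ be a regular category, and $\mathcal N$ a thick subcategory stable under the duality and the truncations. Then $L^s(\mathcal N)\to L^s(\mathcal G)\to L^s(\mathcal G/\mathcal N)$ is a fibre sequence.*

*Proof.* For $z\in\mathcal G$, consider the filtered category of maps $k\to z$ with $k\in\mathcal N$. We first observe:

$(*)$ If $\hom(k,z)\le-1$ for all $k\in\mathcal N_{>b}$, then the maps with source in $\mathcal N_{\le b}$ are cofinal.

Indeed, $\tau_{\le b}$ then defines a left adjoint to their inclusion.

By (F1), it suffices to show that the left Kan extension of $Q^s$ to the quotient is again $Q^s$. Its value at $Dz$ is
$$\operatorname*{colim}_{k\to z}\ \hom(D(z/k),z/k)^{hC_2}.$$
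Without the fixed points, this colimit is $\hom_{\mathcal G/\mathcal N}(Dz,z)$. If $z\in\mathcal G_{\le b}$, then by $(*)$ we may take $k\in\mathcal N_{\le b}$. The objects $z/k$ are then uniformly bounded above. As the width is finite, their duals are uniformly bounded below. Now apply (B). ∎

**9.** *Proof of theorem 6.* Put
$$c_f(x,y)=\mathrm{cofib}\big(\hom(x,y)\to\hom(fx,fy)\big).$$
For $n\ge1$, call a duality preserving functor with generating image *$n$-faithful* if $c_f(x,y)\le-n$ for all $x,y\in\mathcal C^\heartsuit$. In that case
$$c_f(x,y)\le b-a-n\qquad\text{for }x\in\mathcal C_{\ge a},\ y\in\mathcal C_{\le b}.\tag{1}$$
Our functor is 1-faithful. The only point to check is injectivity on $\mathrm{Ext}^1$, and a splitting of an extension in $\mathcal E$ comes from $\mathcal C^\heartsuit$.

Fix $d$. We prove by descending induction on $n$ that every $n$-faithful functor whose source has width at most $d$ is an equivalence on $L^s$.

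*First step: a t-structure on $\mathcal E$* (cf. [3]). Put $\mathcal A=f(\mathcal C^\heartsuit)$, and let $\mathcal H$ be its closure under extensions. Mapping spectra in $\mathcal H$ are $\le0$. Write $*$ for the operation of forming extensions. Fullness gives $\mathcal A*\mathcal A[1]\subset\mathcal A[1]*\mathcal A$, and associativity then gives $\mathcal H*\mathcal H[1]\subset\mathcal H[1]*\mathcal H$.

By [1, 1.3.13–1.3.14], $\mathcal H$ is the heart of a bounded t-structure on $\mathcal E$. The functor $f$ is t-exact and conservative, and $\mathcal E$ has width at most $d$.

*Second step: the case $n\ge2d+5$.* Shifting $D$ does not change the hypotheses, so it suffices to treat $L_0$. Shifting the t-structure changes $c$ by an even integer. We may therefore assume $D(\mathcal C^\heartsuit)\subset\mathcal C_{[-e,0]}$ with $e=d+1$, and likewise in $\mathcal E$. Lemma 7 applies to $Q^s$ in both categories.

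For $x,y\in\mathcal C_{[-e-1,0]}$, inequality (1) shows that $c_f(x,y)$, $c_f(x,y[1])$ and $c_f(x,Dy)$ are all $\le-1$. The first two bounds show that $\mathcal C_{[-e-1,0]}\to\mathcal E_{[-e-1,0]}$ is fully faithful, with image closed under extensions. It is therefore an equivalence. The third bound gives $\Omega^\infty Q^s(x)\simeq\Omega^\infty Q^s(fx)$.

Since $f$ is conservative, Poincaré objects and Lagrangians in this range correspond under $f$. By lemma 7, $f$ is bijective on $L_0^s$.

*Third step: a factorization.* Assume the result for $n+1$, and let $f$ be $n$-faithful. Let $\mathcal G$ be the category of triples $(x,y,\alpha:fx\to fy)$ with $x,y\in\mathcal C$. Its mapping spectra are
$$\hom\big((x,y,\alpha),(x',y',\alpha')\big)=\mathrm{fib}\big(\hom(x,x')\oplus\hom(y,y')\to\hom(fx,fy')\big).\tag{2}$$
With the duality $(Dy,Dx,D\alpha)$ and the termwise t-structure, $\mathcal G$ is regular. The objects $(0,y)$ form a Lagrangian subcategory, so $L^s(\mathcal G)=0$.

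The functor $\pi:\mathcal G\to\mathcal E$ taking the cofibre of $\alpha$ carries $D$ to $\Sigma D$. Its kernel $\mathcal N$ is stable under duality and truncations. By fullness, the heart of $\mathcal N$ consists of the objects $\delta v=(v,v,\mathrm{id})$ with $v\in\mathcal C^\heartsuit$. By (2), we have $c_\delta=\Omega c_f$. Thus $\delta:\mathcal C\to\mathcal N$ is $(n+1)$-faithful, and is an equivalence on $L^s$.

Put $\mathcal C_1=\mathcal G/\mathcal N$, with the duality $\Sigma^{-1}D$. For the identity functor of $\mathcal C$, the same construction gives back $\mathcal C$. Comparing the two, we factor $f$ into duality preserving functors
$$\mathcal C\xrightarrow{\ g\ }\mathcal C_1\xrightarrow{\ h\ }\mathcal E,\qquad gy=(0,y).$$
By lemma 8 and the vanishing of $L^s(\mathcal G)$ in both cases, $g$ is an equivalence on $L^s$.

We claim that $g$ and $h$ are $n$-faithful. Put $\tilde x=(x,0)[-1]$. The map $\tilde x\to(0,x)$ has cofibre $\delta x$, so $\tilde x\simeq gx$ in $\mathcal C_1$. In particular, $g$ has generating image. The functor $\pi$ induces an equivalence $\hom_{\mathcal G}(\tilde x,(0,y))\simeq\hom(fx,fy)$. Passing to the quotient therefore defines a map
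$$s:\hom(fx,fy)\to\hom(gx,gy),\qquad\text{with } hs=\mathrm{id}\ \text{ and }\ sf=g.\tag{3}$$
The formula for maps in a Verdier quotient gives
$$\mathrm{cofib}(s)=\Sigma\operatorname*{colim}_{k\to(0,y)}\hom(\tilde x,k),\qquad k\in\mathcal N.$$

For $x,y,v\in\mathcal C^\heartsuit$, formula (2) gives
$$\hom(\delta v,(0,y))=\Omega c_f(v,y)\le-n-1,\qquad \hom(\tilde x,\delta v)=c_f(x,v)\le-n.$$
By the first bound and $(*)$, we may take $k\in\mathcal N_{\le-n-1}$. By the second, we then have $\hom(\tilde x,k)\le-2n-1$. Hence $\mathrm{cofib}(s)\le-2n$.

By (3), $c_g(x,y)$ is an extension of $c_f(x,y)$ and $\mathrm{cofib}(s)$, so $g$ is $n$-faithful. By the first step, $\mathcal C_1$ is regular of width at most $d$, and its heart is generated under extensions by $g(\mathcal C^\heartsuit)$. Again by (3),
$$c_h(gx,gy)=\Sigma\,\mathrm{cofib}(s)\le1-2n\le-n.$$
So $h$ is $n$-faithful, which proves the claim.

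*Fourth step: conclusion.* Apply the third step to $h$, and continue. We get t-exact functors
$$\mathcal C\to\mathcal C_1\to\mathcal C_2\to\cdots$$
over $\mathcal E$, each an equivalence on $L^s$. By (3), each transition map on mapping spectra factors through the mapping spectrum in $\mathcal E$, by a section of the next map to $\mathcal E$. Therefore $\operatorname{colim}\mathcal C_k\to\mathcal E$ is fully faithful. Its image generates, so it is an equivalence.

For a fixed object $x$, t-exactness bounds the spectra $\hom_{\mathcal C_k}(x,Dx)$ above, uniformly in $k$. By (B), the colimit of the structures $Q^s$ is $Q^s$. Thus $L^s(\mathcal E)=\operatorname{colim}L^s(\mathcal C_k)=L^s(\mathcal C)$. ∎

**10. THEOREM.** *If $A$ is regular and satisfies* (H), *then $L^s(A)\simeq L^s(A[t])$ and $GW^s(A)\simeq GW^s(A[t])$.*

*Proof.* The second assertion follows from the first, by (F1) and the homotopy invariance of K-theory for regular rings.

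*Suppose first that $A$ has finite global dimension.* Put $\mathcal C=\mathrm{Perf}(A)$. Let $\mathcal G$ be the category of diagrams $\alpha_0,\alpha_1:x\rightrightarrows y$ in $\mathcal C$, with the termwise t-structure and the duality $(Dy,Dx,D\alpha_0,D\alpha_1)$. As before, $\mathcal G$ is regular and $L^s(\mathcal G)=0$. Define $\pi:\mathcal G\to\mathrm{Perf}(A[t])$ as the cofibre of $\alpha_0+t\alpha_1$. It carries $D$ to $\Sigma D$. Its kernel $\mathcal N$ is stable under truncations, because $A[t]$ is flat over $A$.

For an object of $\mathcal N^\heartsuit$, the map $\alpha_0$ is invertible and $\nu=\alpha_0^{-1}\alpha_1$ is nilpotent. The submodules $\nu^ix$ filter this object, with quotients of the form $\delta v=(v,v,\mathrm{id},0)$. Moreover
$$\hom(\delta x,\delta y)=\hom(x,y)\oplus\Omega\hom(x,y).$$
Theorem 6 therefore gives $L^s(\mathcal C)\simeq L^s(\mathcal N)$.

Next, $\pi$ identifies $\mathcal G/\mathcal N$ with $\mathrm{Perf}(A[t])$. This is the familiar localization from the projective line to the affine line; here is a check. Put
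$$z_k=\big(A[T]_{<k},\ A[T]_{\le k},\ -T,\ \text{inclusion}\big).$$
Then $z_0=(0,A)$ generates the quotient up to retracts, and $z_{k+1}/z_k\simeq\delta A$. Since $\hom(\delta A,z)=\mathrm{fib}(\alpha_1)$, we have $\operatorname{colim}_k\hom(\delta A,z_k)=0$. As $\delta A$ generates $\mathcal N$ up to retracts, it follows that
$$\hom_{\mathcal G/\mathcal N}(z_0,z_0)=\operatorname{colim}_k\hom(z_0,z_k)=A[T].$$
The functor $\pi$ sends $T^i$ to $t^i$, so it is fully faithful on the quotient. It is essentially surjective because $K_0(A)=K_0(A[t])$.

The subcategory of diagrams with $\alpha_1=0$ is the arrow category of $\mathcal C$. Its inclusion in $\mathcal G$ induces $\delta$ on the kernels of the cofibre functors, and $\mathrm{Perf}(A)\to\mathrm{Perf}(A[t])$ on the quotients. Lemma 8 now gives $L^s(A)\simeq L^s(A[t])$.

*In general*, we use Quillen's patching argument [12]. Fix $n$, and let $N(B)$ be the kernel of the evaluation $\mathbb L_n^s(B[t])\to\mathbb L_n^s(B)$ at $t=0$. Let $s\in B$ be central and fixed by the involution. The colimit of $B[t]$ along $t\mapsto st$ is $B'=B\oplus tB_s[t]$.

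The map $B'\to B$ has uniquely $s$-divisible kernel, so it is an equivalence on perfect complexes of $s$-power torsion. Since $B'_s=B_s[t]$, the localization sequences identify $N(B_s)$ with the colimit of $N(B)$ along $t\mapsto st$. Thus, if $\xi(t)\in N(B)$ vanishes in $N(B_s)$, then $\xi(s^kt)=0$ for large $k$.

Now let $\xi\in N(A)$. For each maximal ideal $\mathfrak m$ of $R$ we have $N(A_{\mathfrak m})=0$. This follows from the first case if $2\in\mathfrak m$, and from Karoubi's theorem otherwise. So $\xi$ vanishes over rings $A_{s_1},\dots,A_{s_r}$, where the $s_i$ generate the unit ideal of $R$.

Apply the preceding paragraph to $\xi(y+t)-\xi(y)\in N(A[y])$. We get $\xi(y+s_i^kt)=\xi(y)$ for all $i$ and some $k$. Write $1=\sum b_is_i^k$ with $b_i\in R$. Substituting $\sum_{j<i}b_js_j^kt$ for $y$ and $b_it$ for $t$, for $i=1,\dots,r$, gives $\xi(t)=\xi(0)=0$. ∎

**11. THEOREM.** *Let $A$ be any commutative regular ring with trivial involution, and let $\varepsilon=1$. Then $L_n^{gs}(A)\to L_n^s(A)$ is bijective for $n\ge-1$ and injective for $n=-2$.*

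*Proof.* For a closed subset $Z\subset\operatorname{Spec}A$, let $\Phi_Z(A)$ be the cofibre of $L^{gs}\to L^s$ on perfect complexes supported in $Z$. We prove $\Phi_Z(A)\le-2$ by noetherian induction on $Z$.

Let $\mathfrak p$ be a generic point of $Z$. Localization at $\mathfrak p$ gives a fibre sequence
$$\operatorname*{colim}_{Z'\subset Z,\ \mathfrak p\notin Z'}\Phi_{Z'}(A)\to\Phi_Z(A)\to\Phi_{\{\mathfrak p\}}(A_{\mathfrak p}).$$
The localization functor here is essentially surjective, because $A/\mathfrak p$ is perfect and the residue field generates the target. So we may assume that $A$ is local of dimension $c$ and that $Z$ is the closed point. For $c\le1$, the bound follows from the case of fields and discrete valuation rings [15, §2].

Let $c\ge2$, and let $\mathcal C$ be the category of perfect complexes of finite length. Then $D(\mathcal C^\heartsuit)=\mathcal C^\heartsuit[-c]$. The cofibre of $Q^{gs}\to Q^s$ is $\hom(-,T)$, with $T=\tau_{<0}A^{tC_2}$.

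For $j\ge1$, the module $\pi_{-j}T$ is the 2-torsion of $A$ when $j$ is odd, and $A/2$ when $j$ is even. An element $a\in A$ acts on it by $a^2$. Squares of a regular sequence form a regular sequence. So these modules have depth at least $c$ for $j$ odd, and at least $c-1$ for $j$ even. Hence
$$\hom(x,T)\le-c-1\qquad\text{for }x\in\mathcal C^\heartsuit.$$

Let $n\ge-c$, and write $c+n=2k+d$ with $k\ge0$ and $d\in\{0,1\}$. Take $\mathcal C^\heartsuit[-k]$ as the new heart. The duality $\Sigma^{-n}D$ sends it to degree $-d$. For $y$ in new degrees $\ge a$, the cofibre of $\Sigma^{-n}Q^{gs}(y)\to\Sigma^{-n}Q^s(y)$ is $\le-d-1-a$.

Taking $a=1$, we see that lemma 7 applies to both structures. Taking $a=-d$, their spaces of forms agree on $\mathcal C_{[-d,0]}$. Taking $a=-d-1$, the map of spaces of forms is an inclusion of components on $\mathcal C_{[-d-1,0]}$, so Lagrangians in that range lift. Thus $L_n^{gs}(\mathcal C)\cong L_n^s(\mathcal C)$ for $n\ge-c$, and $\Phi_Z(A)\le-c\le-2$. ∎

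**12. Remark.** The changes made to Karoubi's statement are necessary.

The Arf invariant shows that $L_0^q(\mathbf F_2)\to L_0^q(\mathbf F_2[t])$ is not onto. For $B=\mathbf F_2[x]/(x^2)$, the determinant modulo squares distinguishes $\langle1+x\rangle$ and $\langle1+xt\rangle$ from $\langle1\rangle$. It shows that $\mathbb L^s$ is neither nil-invariant nor homotopy invariant at $B$. So neither $\mathbb L^q$ nor $\mathbb L^s$ can replace $\mathcal W$.

Also, no homotopy invariant theory agrees with the classical Witt group on all regular rings with involution. Give $k[\mathbf Z^4]$ the involution $\bar z=z^{-1}$, for $k$ regular. By the Laurent splitting ([11], [IV]), $W(k[\mathbf Z^4])$ has the natural summand $L_{-4}^{gs}(k)=L_0^q(k)$. Hence $W(A)\to W(A[t])$ is not onto for $A=\mathbf F_2[\mathbf Z^4]$.

**13. Remark.** The results pass to hermitian K-theory. By [IV], the spectrum $|\mathbb{GW}(A[\Delta^\bullet])|$ is an extension of ${}_\varepsilon\mathcal W(A)$ by $KH(A)_{hC_2}$. It is therefore independent of the kind of form, and by [17] it is excisive and nil-invariant. By (F1) and theorems 10 and 11, the classical groups $GW_n$ of symmetric bilinear forms, $n\ge0$, are homotopy invariant for every commutative regular ring.

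One case is not settled here: the normalization for a regular ring which fails (H). Such a ring is noncommutative, has infinite global dimension, and does not contain $1/2$. Our proof of theorem 6 uses the finiteness of the width in an essential way.

**14. Acknowledgements.** Theorem 6 is a hermitian counterpart of the dévissage theorem of Burklund and Levy [3]. The induction on the range in which Ext groups agree was suggested by Efimov's theorem of the heart [5]. The category of triples in §9 is an oriented fibre product of the kind used by Land and Tamme [10]. The comparison with the projective line in §10 goes back to Higman's linearization and to the fundamental theorem of K-theory. The use of $A[\Delta^\bullet]$ goes back to Karoubi and Villamayor [8] and to Weibel [17], and it appears without the hypothesis $1/2\in A$ in [4] and [7].
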